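\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}_p}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\Shape}{\operatorname{Shape}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Denominators of Jucys-Murphy idempotents and simple modules for $S_n$ in characteristic $p$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every partition $\lambda$ and every prime $p$ we give standard $\lambda$-tableaux whose Jucys-Murphy idempotents, cleared of denominators and reduced modulo $p$, generate simple $\F S_n$-modules. The $p$-parts of the denominators are given by a product formula. For the highest tableau we bound the denominator in terms of hook lengths, and determine its $p$-part for several families of partitions.
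\end{abstract}

\section{Introduction.}
This article is concerned with a construction of Ryom-Hansen [RH1], which produces simple modules in characteristic $p$ from Young's seminormal form. A standard tableau $t$ has a Jucys-Murphy idempotent $E_t\in\Q S_n$. Let $a_t$ be the least common multiple of the denominators of its coefficients, and set
$$M(t):=\F S_n\,\overline{a_tE_t},$$
where the bar denotes reduction modulo $p$. The main theorem of [RH1], Theorem 5, says that $M(t)$ is the simple module $D(\lambda)$ when $t=t^\lambda$ is the highest tableau of a $p$-restricted partition $\lambda$. Other shapes and other tableaux are not treated there, and a formula for $a_\lambda:=a_{t^\lambda}$ is left open.

\medskip
We remove the restriction on the shape and compute the denominators. In Theorem \ref{isolated} we show that $M(t)$ is simple, and give a product formula for the $p$-part of $a_t$, for a class of tableaux that we call $p$-isolated. This class contains the tableaux of [RH1], and it contains tableaux of every shape. For example, let $\lambda$ be any partition and let $t$ be its ladder tableau. Our main Theorem \ref{simples} then gives
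$$M(t)\cong D(\lambda^R),\qquad v_p(a_t)=v_p\Big(h_\lambda\prod p\,(i'-i)\Big).$$
Here $\lambda^R$ is the $p$-restricted partition given by James's regularisation and $h_\lambda$ is the hook product. The product runs over the pairs of nodes of $\lambda$, in rows $i<i'$, that lie on a common ladder.

\medskip
We then return to $t^\lambda$, for arbitrary $\lambda$. It is easy to see that $a_\lambda=h_\lambda\prod_i\lambda_i!/g_\lambda$, where $g_\lambda$ is the greatest common divisor of the Gram matrix of the Specht lattice. For $p$-restricted $\lambda$ it is prime to $p$, which answers the question of [RH1] in the range considered there. In general $v_p(g_\lambda)$ is the Schaper number of the conjugate partition, and is not known. With $h_{ij}$ and $l_{ij}$ the hook and leg lengths, we prove in Theorem \ref{bounds} that
$$\sum_{e\geq1}\sum_i\max_j\Big(\Big\lfloor \frac{h_{ij}}{p^e}\Big\rfloor-l_{ij}\Big)_+\ \leq\ v_p(g_\lambda)\ \leq\sum_{h_{ij}>p\,l_{ij}}v_p(h_{ij}),$$
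where $y_+:=\max(y,0)$. Theorem \ref{exact} gives the exact value in several families. They include all rectangles $(m^k)$ with $m\leq p(p-1)$, for every $k$.

\medskip
We do not obtain a closed formula for $a_\lambda$ valid for all $\lambda$ at all primes. Two other natural statements turn out to be false. Not every composition factor of a Specht module is of the form $M(t)$ with $t$ of the same shape, and the conjecture on the coefficients of $E_{t^\lambda}$ at the end of [RH1] fails for $\lambda=(8,8,2)$.

\medskip
The basic bounds for $g_\lambda$ are due to James [J2]. K\"unzer and Nebe [KN] found all elementary divisors for shapes with two rows or two columns and for hooks. Fayers [F1] decided when $p^2$ divides $g_\lambda$. Jolliffe and Martin [JM] decided when $8$ and $16$ divide it, and gave necessary conditions for $p^3$ with $p$ odd. Recently Ercan [E] showed that $g_\lambda$ is bounded in terms of $\lambda_1$. The same paper studies signed counts of $1$-factorizations of $m$-regular bipartite graphs, which up to a factor $m!$ are Gram entries for $(m^k)$. For large $k$ it decides when $p$ and $p^2$ divide their greatest common divisor, and computes this divisor for $m\leq5$.

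\medskip
Several of our tools are borrowed. Ladders come from [J1] and [LLT], and they are combined with Murphy's class idempotents, for restricted shapes, in [RH2]. The tableaux of Lemma \ref{examples}\,b) are modelled on the extremal weights of [K]. Our upper bound is a characteristic $p$ analogue of Fayers's $q$-regularisation theorem [F2], where the corresponding hooks are counted without the weights $v_p(h_{ij})$. Our lower bound refines the column removal argument of [F1].

\medskip
The paper is organized as follows. Section 2 fixes the notation and describes $a_t$ and $M(t)$ in terms of a lattice. In section 3 we treat the isolated tableaux, and in section 4 the highest tableau. In section 5 we identify the simple modules and give the counterexamples.

\section{Basic notation and the coefficients of $E_t$.}
Let $p$ be a prime, $v=v_p$ its valuation and $R=\Z_{(p)}$. Modules are left modules. The node $[i,j]$ of a partition $\lambda$ of $n$ has content $j-i$, residue $j-i$ modulo $p$, hook length $h_{ij}$ and leg length $l_{ij}$. We call $\lambda$ $p$-restricted if $\lambda_i-\lambda_{i+1}<p$ for all $i$.

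For $t\in\Std(\lambda)$, let $t|_b$ be the subtableau with entries $1,\ldots,b$, and let $r_t(b)$ be the content of the node containing $b$. We write $s\unrhd t$ if $\Shape(s|_b)$ dominates $\Shape(t|_b)$ for all $b$. The highest tableau $t^\lambda$ is filled along rows, and a subscript $\lambda$ stands for $t^\lambda$. Let $S_\lambda$ be its row stabilizer, $x_\lambda$ the sum of the elements of $S_\lambda$, and $d(t)$ the permutation with $d(t)t^\lambda=t$. Set
$$\gamma_{t,b}:=\prod\frac{h}{h-1},\qquad \gamma_t:=\prod_b\gamma_{t,b},$$
where $h$ runs over the hook lengths, in $\Shape(t|_b)$, of the nodes to the left of $b$ in its row. In particular $\gamma_\lambda=\prod_i\lambda_i!$.

\medskip
We recall what we need of the seminormal form, see [Mu92] and [Ma, Chapter 3]. Let $V(\lambda)$ be the simple $\Q S_n$-module labelled by $\lambda$. Its $S_\lambda$-fixed vectors form a line $\Q f_\lambda$, and we normalize the invariant form by $(f_\lambda,f_\lambda)=\gamma_\lambda$. The vectors $f_t:=E_td(t)f_\lambda$ are an orthogonal basis of $V(\lambda)$. The idempotent $E_t$ acts on $V(\lambda)$ as the orthogonal projection onto $\Q f_t$, and kills the other simple modules. Thus $x_\lambda$ acts on $V(\lambda)$ as $\gamma_\lambda E_\lambda$. With $L_b:=(1,b)+\dots+(b-1,b)$ we have
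\begin{equation}\label{seminormal}
L_bf_t=r_t(b)f_t,\qquad (f_t,f_t)=\gamma_t,\qquad d(t)f_\lambda\in f_t+\sum_{s\rhd t}\Q f_s .
\end{equation}
Over $\mathbb R$, suitable unit vectors $\hat f_t\in\mathbb Rf_t$ give Young's orthogonal form
\begin{equation}\label{orthogonal}
\sigma_b\hat f_t=\frac1q\,\hat f_t+\sqrt{1-\frac1{q^2}}\ \hat f_{\sigma_bt},\qquad \sigma_b:=(b-1,b),\quad q:=r_t(b)-r_t(b-1).
\end{equation}
The class $T$ of $t$ is the set of standard tableaux $s$ with $r_s(b)\equiv r_t(b)\bmod p$ for all $b$. Murphy [Mu83] proved that $E_T:=\sum_{s\in T}E_s$ belongs to $RS_n$.

\medskip
Consider the lattice $C(t):=RS_nf_t$. Then $C(\lambda):=C(t^\lambda)$ is Murphy's cell module. It is isometric to James's Specht lattice for the conjugate partition $\lambda'$, twisted by the sign, with $f_\lambda$ corresponding to a polytabloid. The numbers $(wf_\lambda,f_\lambda)$, $w\in S_n$, are therefore integers, and we let $g_\lambda$ be their greatest common divisor. By [J2, Lemma 10.4],
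\begin{equation}\label{james}
\prod_i(\lambda_i-\lambda_{i+1})!\ \Big|\ g_\lambda\ \Big|\ \prod_i\big((\lambda_i-\lambda_{i+1})!\big)^i .
\end{equation}
So $p\nmid g_\lambda$ if and only if $\lambda$ is $p$-restricted. In that case $D(\lambda)$ is the quotient of $\overline{C(\lambda)}$ by the radical of the form.

For $y\in\Q S_n$ put $\phi_t(y):=(yf_t,f_t)/\gamma_t$. This is the trace of $yE_t$ on $V(\lambda)$, so Fourier inversion gives
\begin{equation}\label{fourier}
E_t=\frac1{h_\lambda}\sum_{w\in S_n}\phi_t(w)\,w .
\end{equation}
Finally, define $e(t)\in\Z$ by $(C(t),C(t))=p^{e(t)}R$.

\begin{lemma}\label{lattice}
We have $v(a_t)=v(h_\lambda\gamma_t)-e(t)$ and
$$M(t)\cong C(t)\,/\,\{u\in C(t)\mid (u,C(t))\subseteq p^{e(t)+1}R\}.$$
\end{lemma}
\begin{proof}
Since $e(t)=\min_w v\big((wf_t,f_t)\big)\leq v(\gamma_t)$, the first formula follows from (\ref{fourier}). The map
$$u\mapsto\frac{a_t}{h_\lambda\gamma_t}\sum_w(u,wf_t)\,w$$
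is $S_n$-linear and takes $f_t$ to $a_tE_t$. It therefore induces a surjection $C(t)\to M(t)$. The scalar in front has valuation $-e(t)$, so the kernel is as stated.
\end{proof}

\section{Isolated tableaux.}
We begin with a criterion that gives the denominator and the simplicity together. It is a variant of James's submodule theorem.

\begin{lemma}\label{criterion}
Let $t\in\Std(\lambda)$, $\theta,\eta\in RS_n$ and $z\in\Q$. Assume that $\theta$ acts on $V(\lambda)$ as $zE_t$ and that $z\phi_t(\eta)$ is a unit of $R$. Then $e(t)=v(\gamma_t/z)$, $v(a_t)=v(zh_\lambda)$ and $M(t)$ is simple. It occurs exactly once in $\overline{C(\lambda)}$, and it is the only composition factor on which $\theta\eta$ acts nontrivially.
\end{lemma}
\begin{proof}
For $w\in S_n$, the number $z\phi_t(w)$ is the trace of $w\theta$ on $V(\lambda)$, so it lies in $R$. By the assumption on $\eta$, one of these numbers is a unit. This gives $e(t)$, and Lemma \ref{lattice} gives $v(a_t)$.

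Let $u\in C(t)$ have nonzero image in $M(t)$. By Lemma \ref{lattice} there is $w$ with $v\big((wu,f_t)\big)=e(t)$. Then $\theta wu=z\gamma_t^{-1}(wu,f_t)f_t$ is a unit multiple of $f_t$. Hence the image of $u$ generates $M(t)$, which is therefore simple.

The element $\theta\eta/(z\phi_t(\eta))$ of $RS_n$ acts on $C(t)$ as an idempotent of rank one that fixes $f_t$. It is thus nonzero on $M(t)$ and zero on all other factors of a composition series of $\overline{C(t)}$. These are also the composition factors of $\overline{C(\lambda)}$.
\end{proof}

Suppose that $I$ is an interval of entries of $t$, all of the same residue. Adjacent nodes have different residues, so the entries of $I$ occupy removable nodes of $\Shape(t|_{\max I})$. Their contents differ by at least $2$, and every permutation of $I$ takes $t$ to a standard tableau. Let $S_I$ be the symmetric group on $I$ and $X_I$ the sum of its elements. The next formula is a degenerate form of Macdonald's formula for spherical functions.

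\begin{lemma}\label{spherical}
In this situation
$$\phi_t(X_I)=\prod_{b<c\text{ in }I}\Big(1+\frac1{r_t(c)-r_t(b)}\Big).$$
\end{lemma}
\begin{proof}
For $s\in S_It$, let $\pi(s)>0$ be the right hand side with $s$ in place of $t$. By (\ref{orthogonal}), a vector $\sum_{s\in S_It}y_s\hat f_s$ is fixed by $\sigma_b\in S_I$ if and only if
$$y_{\sigma_bs}=y_s\sqrt{\frac{1-1/q}{1+1/q}},\qquad q=r_s(b)-r_s(b-1),$$
for all $s$. Hence the $S_I$-fixed vectors in the span of these $\hat f_s$ are the multiples of $\sum_s\sqrt{\pi(s)}\hat f_s$. It follows that $\phi_t(X_I)=|I|!\,\pi(t)/\sum_s\pi(s)$.

Now $\sum_s\pi(s)$ is the antisymmetrization of $\prod_{b<c}(z_c-z_b+1)$, divided by $\prod_{b<c}(z_c-z_b)$ and evaluated at the contents. Only the terms of top degree survive antisymmetrization, so the sum is $|I|!$.
\end{proof}

We say that $t\in\Std(\lambda)$ is {\it $p$-isolated} if there are integers $0\leq n_0<n_1<\dots<n_d=n$, with $d\geq0$, such that the following conditions hold.
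\begin{itemize}
\item[(i)] $t|_{n_0}=t^\mu$ for a $p$-restricted partition $\mu$, possibly empty.
\item[(ii)] In each interval $I_j:=\{n_{j-1}+1,\ldots,n_j\}$ all entries of $t$ have the same residue.
\item[(iii)] Every $s\in\Std(\lambda)$ in the class of $t$ satisfies $\Shape(s|_{n_j})=\Shape(t|_{n_j})$ for $j=0,\ldots,d$.
\end{itemize}
Given such a sequence, we set
$$\delta_t:=\prod_{j=1}^d\ \prod_{b<c\text{ in }I_j}\big(r_t(b)-r_t(c)\big).$$

\begin{Thm}\label{isolated}
Let $t\in\Std(\lambda)$ be $p$-isolated. Then $M(t)$ is simple, it occurs exactly once as a composition factor of $\overline{C(\lambda)}$, and
$$v(a_t)=v(h_\lambda\,\gamma_\mu\,\delta_t).$$
\end{Thm}
\begin{proof}
Let $T$ be the class of $t$. By (\ref{james}) there is $w\in S_{n_0}$ such that $\gamma_\mu\phi_\mu(w)$ is a unit. We apply Lemma \ref{criterion} with $z=\gamma_\mu\delta_t$ and
\begin{equation}\label{theta}
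\theta:=x_\mu\,\Pi_1\cdots\Pi_d\,E_T,\qquad \eta:=w\,X_{I_1}\cdots X_{I_d},
\end{equation}
where $\Pi_j:=\prod_{b<c\text{ in }I_j}(L_b-r_t(c))$.

Let $s\in\Std(\lambda)$. If $s\notin T$ then $E_Tf_s=0$. If $s\in T$, then by (iii) each $I_j$ occupies the same nodes in $s$ as in $t$. Suppose that $s$ and $t$ differ on $I_j$, and let $b\in I_j$ be the least entry where they differ. Then $r_s(b)=r_t(c)$ for some $c>b$ in $I_j$, so $\Pi_jf_s=0$. If $s$ agrees with $t$ on every $I_j$, then $\Pi_1\cdots\Pi_df_s=\delta_tf_s$. The vectors $f_s$ of all standard tableaux with this last property are seminormal vectors spanning a copy of $V(\mu)$, on which $x_\mu$ acts as $\gamma_\mu E_\mu$. Altogether $\theta$ acts on $V(\lambda)$ as $zE_t$.

Next consider the span of the $\hat f_s$ with $\Shape(s|_{n_j})=\Shape(t|_{n_j})$ for all $j$. By (\ref{orthogonal}) it is an outer tensor product of orthogonal representations of $S_{n_0},S_{I_1},\ldots,S_{I_d}$, and $\hat f_t$ is a pure tensor in it. So $\phi_t(\eta)=\phi_\mu(w)\prod_j\phi_t(X_{I_j})$, and Lemma \ref{spherical} gives
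$$z\phi_t(\eta)=\gamma_\mu\phi_\mu(w)\prod_j\prod_{b<c\text{ in }I_j}\big(r_t(b)-r_t(c)-1\big).$$
This is a unit by (ii).
\end{proof}

We now show that isolated tableaux exist in every shape. For a node $[i,j]$ put
$$\rho[i,j]:=(j-1)+(p-1)(i-1),$$
which is congruent to its content modulo $p$. The level sets of $\rho$ are the {\it ladders}. The {\it ladder tableau} of $\lambda$ is obtained by filling in the ladders in order of increasing $\rho$, each from top to bottom. It is standard.

\begin{lemma}\label{examples}
The following tableaux are $p$-isolated.
\newline a) The tableau $t^\lambda$, if $\lambda$ is $p$-restricted.
\newline b) Any tableau obtained as follows from an arbitrary $\lambda$. Choose a residue, delete all removable nodes of that residue, and repeat until some $p$-restricted partition $\mu$ is reached. Fill in $\mu$ as $t^\mu$, and then the deleted sets of nodes from the last to the first, each in any order.
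\newline c) The ladder tableau of an arbitrary $\lambda$, with $n_0=0$ and the $I_j$ given by the ladders.
\end{lemma}
\begin{proof}
For $a)$ take $d=0$. In the other cases only (iii) needs proof. Let $s\in\Std(\lambda)$ be in the class of the given tableau $t$.

For $b)$, suppose that $s|_{n_j}$ and $t|_{n_j}$ have the same shape. The entries of $I_j$ in $s$ occupy removable nodes of this shape of the chosen residue, and there are exactly $|I_j|$ such nodes. So $s|_{n_{j-1}}$ and $t|_{n_{j-1}}$ have the same shape, and (iii) follows by descending induction.

For $c)$, let $\rho_s(b)$ be the value of $\rho$ at the node of $b$ in $s$. We show by induction that $\rho_s(b)\leq\rho_t(b)$. If $b>1$, some $b'<b$ lies directly above or directly to the left of $b$ in $s$. The residues of $b'$ and $b$ differ, so $\rho_t(b')<\rho_t(b)$. Hence
$$\rho_s(b)\leq\rho_s(b')+p-1\leq\rho_t(b)+p-2,$$
and the claim follows because $\rho_s(b)\equiv\rho_t(b)\bmod p$. Since $\sum_b\rho_s(b)=\sum_b\rho_t(b)$, equality holds for all $b$. This proves (iii).
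\end{proof}

Call the node $[i,j]$ of $\lambda$ {\it shallow} if $p\mid h_{ij}$ and $h_{ij}>p\,l_{ij}$, and set
$$u_p(\lambda):=\sum_{[i,j]\text{ shallow}}v(h_{ij}).$$
If $\lambda$ is $p$-restricted then $h_{ij}\leq(p-1)(l_{ij}+1)+l_{ij}<p(l_{ij}+1)$, so there are no shallow nodes.

\begin{lemma}\label{level}
Let $t$ be the ladder tableau of $\lambda$. Then $f_t\in C(\lambda)$ and $e(t)=u_p(\lambda)$.
\end{lemma}
\begin{proof}
By Lemma \ref{examples}, any $s\in\Std(\lambda)$ in the class $T$ of $t$ arises from $t$ by permuting entries within ladders. As $t$ fills each ladder from the top, we have $s\unlhd t$. So (\ref{seminormal}) gives $f_t=E_Td(t)f_\lambda\in C(\lambda)$.

By Lemma \ref{criterion} and the proof of Theorem \ref{isolated}, $e(t)=v(\gamma_t/\delta_t)$. Put $\nu:=\Shape(t|_b)$ and $\nu^-:=\Shape(t|_{b-1})$. It is then enough to prove that
\begin{equation}\label{step}
u_p(\nu)-u_p(\nu^-)=v(\gamma_{t,b})-\sum_{b'}v\big(r_t(b')-r_t(b)\big),
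\end{equation}
where $b'$ runs over the entries less than $b$ on the ladder of $b$.

Consider a hook of length $h$ and leg length $l$, whose arm ends at the node $H$ and whose leg ends at the node $F$. Then $\rho(H)-\rho(F)=h-1-pl$. Thus $h>pl$ if and only if $\rho(H)\geq\rho(F)$, and the corner of the hook is shallow if and only if
$$\rho(H)-\rho(F)\in\{p-1,\,2p-1,\,\ldots\}.$$
Let $B$ be the node of $b$. Every other node of $\nu$ has $\rho<\rho(B)$, except for the nodes of the $b'$, which lie above and to the right of $B$. The hook of $B$ has length one, and the only other hooks that change are in the row or the column of $B$.

For a node to the left of $B$ we have $\rho(F)\leq\rho(B)-1$, so $h>pl$ holds in both $\nu$ and $\nu^-$. Together these nodes contribute $v(\gamma_{t,b})$ to the left hand side of (\ref{step}).

A node above $B$ is not shallow in $\nu$, since $\rho(H)\leq\rho(B)=\rho(F)$. In $\nu^-$ we have $\rho(F)=\rho(B)-(p-1)$, so the node is shallow exactly when $H$ is the node of some $b'$. Its hook length is then $r_t(b')-r_t(b)$. Each $b'$ is last in its row of $\nu$, so it occurs exactly once in this way. This proves (\ref{step}).
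\end{proof}

\section{The denominator of $E_\lambda$.}
Let $\lambda$ have $k$ nonzero parts. Let $X=(x_{ij})$ be a $k\times k$ matrix of variables, with leading principal minors $\Delta_1,\ldots,\Delta_k$, and write
$$\Delta^\lambda:=\prod_{j=1}^k\Delta_j^{\lambda_j-\lambda_{j+1}}=\sum_Ac_AX^A .$$
Here $A$ runs over the matrices of nonnegative integers with row and column sums $\lambda$, and $X^A:=\prod x_{ij}^{A_{ij}}$. We put $A!:=\prod A_{ij}!$. For $w\in S_n$, let $A(w)_{ij}$ be the number of entries in row $i$ of $t^\lambda$ that lie in row $j$ of $wt^\lambda$. Each $A$ equals $A(w)$ for exactly $\gamma_\lambda^2/A!$ permutations $w$. The following description of the coefficients of $E_\lambda$ is in essence classical.

\begin{lemma}\label{minors}
If $A=A(w)$, then $\gamma_\lambda\phi_\lambda(w)=A!\,c_A$. In particular $g_\lambda=\gcd_A A!\,c_A$.
\end{lemma}
\begin{proof}
Let $\tau_0$ be the tabloid of $t^\lambda$ and let $\epsilon$ be its polytabloid, which generates a copy of $V(\lambda)$ in the permutation module on $\lambda$-tabloids. Expanding one determinant for each column of $\lambda$, we see that the linear map $w\tau_0\mapsto X^{A(w)}$ takes $\epsilon$ to $\Delta^\lambda$. The tabloids with a given matrix $A$ form one $S_\lambda$-orbit, with stabilizers of order $A!$. So the coefficient of $w\tau_0$ in $x_\lambda\epsilon$ is $A!\,c_A$.

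Both $x_\lambda\epsilon$ and the orthogonal projection of $\tau_0$ to $V(\lambda)$ are $S_\lambda$-fixed, hence multiples of $f_\lambda$. The coefficient is therefore a constant multiple of $\phi_\lambda(w)$. Taking $w=1$ shows that the constant is $\gamma_\lambda$.
\end{proof}

\begin{Thm}\label{bounds}
For every partition $\lambda$ we have $a_\lambda=h_\lambda\gamma_\lambda/g_\lambda$. For every prime $p$,
$$\sum_{e\geq1}\sum_{i=1}^k\max_{j\leq\lambda_i}\Big(\Big\lfloor\frac{h_{ij}}{p^e}\Big\rfloor-l_{ij}\Big)_+\ \leq\ v(g_\lambda)\ \leq\ u_p(\lambda).$$
\end{Thm}
\begin{proof}
The formula for $a_\lambda$ follows from (\ref{fourier}), since $g_\lambda$ divides $\gamma_\lambda$. The upper bound follows from Lemma \ref{level}, since $C(t)\subseteq C(\lambda)$ for the ladder tableau $t$.

For the lower bound, let $\Gamma$ be the ring of divided powers, spanned over $\Z$ by all the elements $X^A/A!$. By Lemma \ref{minors}, $g_\lambda$ is the largest integer $g$ with $\Delta^\lambda\in g\Gamma$. Put $\lambda^-:=(\lambda_2,\ldots,\lambda_k)$. One step of Gaussian elimination gives
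$$\Delta^\lambda(X)=x_{11}^{\lambda_1}\,\Delta^{\lambda^-}\big((x_{ij}+z_jx_{i1})_{i,j\geq2}\big),\qquad z_j=-x_{1j}/x_{11}.$$
If the $z_j$ are regarded as indeterminates, the substitution $x_{ij}\mapsto x_{ij}+z_jx_{i1}$ maps $\Gamma$ into $\Gamma[z_2,\ldots,z_k]$, by the binomial formula. Hence
$$\Delta^\lambda=\sum_\alpha x_{11}^{\alpha_1}\cdots x_{1k}^{\alpha_k}\,F_\alpha,$$
where each $F_\alpha$ lies in $g_{\lambda^-}\Gamma$ and involves only the rows $2,\ldots,k$. Consequently
\begin{equation}\label{gauss}
v(g_\lambda)\geq v(g_{\lambda^-})+\min_{F_\alpha\neq0}v(\alpha_1!\cdots\alpha_k!).
\end{equation}

Fix $\alpha$ with $F_\alpha\neq0$, and a node $[1,j]$ with hook length $h$ and leg length $l$. Each minor is linear in the first row, and exactly $\lambda_{l+2}$ of the minors in $\Delta^\lambda$ have size at least $l+2$. Since $\lambda_{l+2}<j$, we get
$$\alpha_1+\dots+\alpha_{l+1}\geq\lambda_1-\lambda_{l+2}\geq h-l .$$
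For $q=p^e$ it follows that
$$q\sum_{i\leq l+1}\lfloor\alpha_i/q\rfloor\geq h-l-(l+1)(q-1)=h+1-(l+1)q,$$
and so $\sum_i\lfloor\alpha_i/q\rfloor\geq\lfloor h/q\rfloor-l$. This holds for every $j$ and every $e$. By Legendre's formula, the minimum in (\ref{gauss}) is at least the contribution of $i=1$ to the asserted bound. The hooks of $\lambda^-$ are those in the other rows of $\lambda$, so we conclude by induction on $k$.
\end{proof}

Using only the nodes with $l_{ij}=0$ recovers the lower bound in (\ref{james}). We now turn to exact values. By Theorem \ref{bounds}, each of them determines $v(a_\lambda)$.

\begin{Thm}\label{exact}
a) Suppose that no shallow node of $\lambda$ has hook length divisible by $p^2$, and that $h_{ij}>p\,l_{ij'}$ whenever $[i,j]$ and $[i,j']$ are shallow. Then $v(g_\lambda)$ is the number of shallow nodes.
\newline b) If $\lambda=(m^k)$ with $m\leq p(p-1)$, then
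$$v(g_\lambda)=\sum_{l=0}^{k-1}\Big(\Big\lfloor\frac{m+l}{p}\Big\rfloor-l\Big)_+ .$$
c) Put $\beta_i:=\lambda_i+k-i$. If $e\geq1$ satisfies $(k-1)(p^e-1)\leq\lambda_k$ and $\beta_1<p^{e+1}$, then
$$v(g_\lambda)=\sum_{i=1}^kv(\beta_i!)-e\binom k2 .$$
\end{Thm}
\begin{proof}
In $a)$, $u_p(\lambda)$ is the number of shallow nodes. Let the leftmost shallow node of a row have hook length $h$ and leg length $l$. The shallow nodes of that row have distinct hook lengths $pr$ with $l<r\leq h/p$. There are thus at most $h/p-l$ of them, and the two bounds of Theorem \ref{bounds} agree.

In $b)$, the nodes of a row have a common leg length $l$, and hook lengths $l+1,\ldots,l+m$. The shallow ones have hook lengths $pr$ with $l<r\leq(m+l)/p$. This forces $(p-1)r<m$, hence $r<p$. So $a)$ applies.

In $c)$, the inequality $\geq$ follows from Theorem \ref{bounds} by using the nodes $[i,1]$ and the powers $p,\ldots,p^e$. For the other inequality, choose a partition $\kappa$ with $\kappa_k=0$ and $0\leq\kappa_i-\kappa_{i+1}<p^e$ such that all the $\beta_i+\kappa_i$ are congruent modulo $p^e$. Then $\kappa_1\leq\lambda_k$. By Jacobi's formula for the minors of an inverse matrix,
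$$G(X):=\Delta^{\lambda+\kappa}(X)\,\Delta^\kappa\big((X^{-1})^{\mathsf T}\big)$$
is a polynomial with integer coefficients.

Following [FK], we compare two inner products on $\mathbb C[X]$. The first, $\langle\cdot,\cdot\rangle$, has the monomials as an orthogonal basis, with $\langle X^A,X^A\rangle=A!$. The second is given by integration over the unitary group $U(k)$. Both are invariant under $U(k)\times U(k)$. For this group $\mathbb C[X]$ is multiplicity free and $\Delta^\lambda$ lies in a simple summand. So the two pairings with $\Delta^\lambda$ are proportional.

By Lemma \ref{minors} we have $\langle\Delta^\lambda,\Delta^\lambda\rangle=\sum_w\phi_\lambda(w)^2$, and this equals $h_\lambda$ by (\ref{fourier}) and $E_\lambda^2=E_\lambda$. Let $d_\lambda$ be the dimension of the simple $U(k)$-module of highest weight $\lambda$. As $\Delta^\lambda$ is the matrix coefficient of a highest weight vector, $\int|\Delta^\lambda|^2=1/d_\lambda$. On $U(k)$, the complex conjugate of $\Delta^\lambda$ times $G$ equals $|\Delta^{\lambda+\kappa}|^2$. The hook formula and Weyl's dimension formula now give
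$$\langle\Delta^\lambda,G\rangle=\frac{h_\lambda d_\lambda}{d_{\lambda+\kappa}}=\frac{\prod_i\beta_i!}{\prod_{i<j}(\beta_i+\kappa_i-\beta_j-\kappa_j)} .$$
The left hand side is a multiple of $g_\lambda$ by Lemma \ref{minors}, and each of the $\binom k2$ factors in the denominator is divisible by $p^e$. This proves $c)$.
\end{proof}

\section{Simples.}
For a partition $\lambda$, let $\lambda^R$ be obtained by moving all nodes as far down their ladders as possible. In our conventions, James's regularisation theorem [J1, Theorem A] states that $\lambda^R$ is a $p$-restricted partition and that $D(\lambda^R)$ is a composition factor of $\overline{C(\lambda)}$. We can now prove the main result.

\begin{Thm}\label{simples}
Let $\lambda$ be any partition of $n$ and let $p$ be any prime.
\newline a) For the ladder tableau $t$ of $\lambda$ we have
$$\F S_n\,\overline{a_tE_t}\cong D(\lambda^R),\qquad v(a_t)=v\Big(h_\lambda\prod p\,(i'-i)\Big),$$
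the product running over the pairs of nodes $[i,j]$, $[i',j']$ of $\lambda$ with $i<i'$ that lie on a common ladder.
\newline b) The module $\F S_n\,\overline{a_\lambda E_\lambda}$ is the first nonzero layer of the Jantzen filtration of $\overline{C(\lambda)}$. If $\lambda$ is $p$-restricted, it is $D(\lambda)$ and $v(a_\lambda)=v(h_\lambda\prod_i\lambda_i!)$.
\end{Thm}
\begin{proof}
Part $b)$ follows from Lemma \ref{lattice} and (\ref{james}). In $a)$, the contents of the two nodes differ by $p(i'-i)$. So Theorem \ref{isolated} and Lemma \ref{examples} give the formula for $v(a_t)$ and show that $M(t)$ is simple.

It remains to identify $M(t)$. Let $t'$ be the ladder tableau of $\lambda^R$. The two partitions have the same number of nodes on each ladder, so $t$ and $t'$ have the same residues and the same intervals $I_j$. The elements (\ref{theta}) for $t$ and for $t'$ therefore have the same images $\bar\theta,\bar\eta$ in $\F S_n$.

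By Lemma \ref{level} we have $f_{t'}\in C(\lambda^R)$ and $e(t')=u_p(\lambda^R)=0$. Hence $f_{t'}$ has nonzero image in $D(\lambda^R)$, and $\bar\theta\bar\eta$ multiplies this image by a nonzero scalar. So $D(\lambda^R)$ is a composition factor of $\overline{C(\lambda)}$ on which $\bar\theta\bar\eta$ acts nontrivially. By Lemma \ref{criterion} it is isomorphic to $M(t)$.
\end{proof}

\noindent{\bf Remark}. Different isolated tableaux of one shape may give different simple modules. For $p=2$ and $\lambda=(3,1)$, the two possible first steps in Lemma \ref{examples}\,b) lead to the two composition factors of $\overline{C(\lambda)}$.

In general, however, not every composition factor has the form $M(t)$ with $t\in\Std(\lambda)$. Take $p=2$ and $\lambda=(3,1,1)$, where the trivial module occurs twice in $\overline{C(\lambda)}$, see [J2]. If $M(t)$ is trivial then $\overline{a_tE_t}=\sum_ww$, and so $r_t(b)\equiv b-1$ for all $b$. Only $t^\lambda$ and its transpose satisfy this, and their idempotents are exchanged by $w\mapsto\sgn(w)w$. But $\Delta^\lambda=x_{11}^2\Delta_3$ does not contain the monomial $x_{11}x_{12}x_{13}x_{21}x_{31}$. By Lemma \ref{minors} both idempotents have a zero coefficient, which is a contradiction.

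In this example $E_T$, for $T$ the class of $t^\lambda$, has rank two on $V(\lambda)$. It therefore kills every nontrivial composition factor, while it fixes the generator of $M(t^\lambda)$. So $M(t^\lambda)$ is not simple, and a change of tableau as in Theorem \ref{simples}\,a) is needed in general.

\medskip
\noindent{\bf Remark}. It is conjectured in [RH1] that every nonzero coefficient of $E_\lambda$ has the form $1/(k_wh_\lambda)$ with $k_w\in\Z$. Take $\lambda=(8,8,2)$ and
$$A=\begin{pmatrix}6&1&1\\1&6&1\\1&1&0\end{pmatrix}.$$
Put $y=x_{11}x_{22}$ and $y'=x_{12}x_{21}$. The coefficient of $x_{13}x_{23}x_{31}x_{32}$ in $\Delta^\lambda=\Delta_2^6\Delta_3^2$ is $2(y+y')(y-y')^6$, so $c_A=-10$. If $A(w)=A$, then by Lemma \ref{minors} and (\ref{fourier}) the coefficient of $w$ in $E_\lambda$ is
$$\frac{-10\cdot 6!^2}{2\cdot 8!^2\,h_\lambda}=\frac{-5}{3136\,h_\lambda}.$$
The conjecture is therefore false.

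\medskip
\noindent{\bf Remark}. Neither bound in Theorem \ref{bounds} is always attained. For $p=2$ and $\lambda=(3,1)$ we have $g_\lambda=2$ and $u_2(\lambda)=3$. For $\lambda=(3,3,3)$ the lower bound is $2$, whereas $8$ divides $g_\lambda$ by [JM].

For rectangles $(m^k)$ with $k\geq m$, the upper bound does not depend on $k$:
$$u_p\big((m^k)\big)=\sum_{r\geq1}v(pr)\,\big(\min(r,\,m-(p-1)r)\big)_+ .$$
For $m=3,4,5$ the product of the $p^{u_p}$ over all primes is $m!$ times $4$, $8$ and $384$. These three numbers are the stable values found in [E]. This suggests that the upper bound is attained at every prime once $k$ is large. We have proved this only when $p(p-1)\geq m$.

\end{document}
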